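\documentclass[a4paper, 10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[UKenglish]{babel}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\kat}{\operatorname{kat}}
\newcommand{\Kat}{\operatorname{Kat}}

\theoremstyle{plain}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem{remark}[theorem]{Remark}

\title{Endogenies and Schur's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two theorems of Deloro and Wagner on minimal bi-modules in finite-dimensional theories: finiteness of the katakernel for sharply commuting endogenies, and linearisation over a definable field for commuting endomorphisms. Both follow from one version of Schur's lemma, proved in the ring of endogenies modulo equivalence.
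\end{abstract}

\keywords{linearisation, endogeny, Schur's lemma, finite-dimensional theory}
\subjclass[2020]{03C60, 03C45, 16K20}

\maketitle

\begin{flushright}
\begin{minipage}{.45\textwidth}
\small
\emph{No hay que buscarle tres pies al gato.}

\hfill J.~L.~Borges, La muerte y la br\'ujula
\end{minipage}
\end{flushright}

\section*{Introduction}

This note concerns an abelian group, definable in a finite-dimensional theory, on which two commuting rings act in a jointly irreducible way. Deloro and Wagner \cite{DW} proved that if the rings are large enough, then they act linearly over a definable field. They also considered \emph{endogenies}, which are additive maps with finitely many values at each point, and showed that these become endomorphisms on a quotient by one finite subgroup. We give a short proof of both results under the original hypotheses.

\begin{theorema}
Let $A$ be a virtually connected abelian group definable in a finite-dimensional theory, and let $\Gamma$, $\Delta$ be sharply commuting invariant prerings of definable endogenies of $A$. Assume that $A$ is $(\Gamma,\Delta)$-minimal, that $\Gamma$ and $\Delta$ are essentially infinite, and that at least one is essentially unbounded. Then the bi-katakernel $\Kat(\Gamma,\Delta)$ is finite and fully invariant under $\Gamma$ and $\Delta$, which induce commuting endomorphisms of $A/\Kat(\Gamma,\Delta)$.
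\end{theorema}

\begin{theoremb}
Let $A$ be a connected abelian group definable in a finite-dimensional theory, and let $\Gamma$, $\Delta$ be commuting invariant rings of definable endomorphisms of $A$. Assume that $A$ is $(\Gamma,\Delta)$-minimal, that $\Gamma$ and $\Delta$ are infinite, and that at least one is unbounded. Then $A$ is definably a finite-dimensional vector space over a definable field $\bK$, and all elements of $\Gamma$ and $\Delta$ are $\bK$-linear.
\end{theoremb}

In \cite{DW} each theorem is proved by induction on dimension. One passes to a minimal image of $A$, called a line, and checks that commutation, minimality and the sizes of the two rings survive. One then decomposes $A$ into lines, in order to carry the katakernel bound or the field back up. Invitti \cite{Inv} follows this plan for groups which need not be virtually connected, under a stronger form of minimality; we do not treat that setting.

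Here we stay with $A$ and look at a single ring: the centraliser $C$ of $\Gamma$ among definable endogenies \emph{modulo equivalence}. Minimality alone forces $C$ to be simple Artinian, and its proof also shows that an element of $\Delta$ with infinite image cannot kill an infinite weakly $\Delta$-invariant subgroup. Theorem~A then comes from two applications of the pigeonhole principle. In Theorem~B the ring $C$ turns out to consist of endomorphisms, and $\bK$ is its centre. The induction, the restricted prerings and the decomposition into lines all disappear. So does the need to construct sharply commuting projections, since sharp commutation is used only through Lemma~\ref{l:invariance}.

Section~\ref{S:endogenies} contains all the definitions. Schur's lemma and Theorem~A are in Section~\ref{S:A}, and Theorem~B is in Section~\ref{S:B}. Beyond compactness we rely on two textbook results of ring theory, Facts~\ref{f:WA} and~\ref{f:centre}.

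Linearisation of this kind originates with Zilber; see \cite{Del} for its history and for the case of one ring. Endogenies go back to the quasi-endomorphisms of \cite{BCM}. The material of Section~\ref{S:endogenies} is found in \cite{DW}, and so are two ideas used below: inverting an endogeny on a minimal image, and comparing restrictions to a small subgroup. The largest finite weakly invariant subgroup already appears in \cite{Inv}. Our route to semisimplicity adapts the classical arguments of Fitting \cite{Fit} on endomorphism rings and of Brauer on minimal one-sided ideals. Lemma~\ref{l:skew} is due to Wagner \cite{Wag}, and we include a proof based on his.

\section{Endogenies}\label{S:endogenies}

This section fixes the language, which is that of \cite{DW}, and proves the few elementary properties we need. Throughout, $A$ is an abelian group.

\subsection{The definition}

\begin{definition}
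An \emph{endogeny} of $A$ is a subgroup $\gamma\le A\times A$ which projects onto the first factor and whose \emph{katakernel} $\kat\gamma=\{b:(0,b)\in\gamma\}$ is finite.
\end{definition}

We write $\gamma[a]=\{b:(a,b)\in\gamma\}$, a coset of $\kat\gamma$, and $\gamma[X]=\bigcup_{a\in X}\gamma[a]$. The \emph{kernel} is $\ker\gamma=\{a:0\in\gamma[a]\}$. Endomorphisms are the endogenies with trivial katakernel. The operations are given by
\[(\gamma\pm\delta)[a]=\gamma[a]\pm\delta[a]\qquad\text{and}\qquad(\gamma\delta)[a]=\gamma[\delta[a]].\]
A \emph{prering} is a set of endogenies closed under these operations.

\subsection{Equivalence of endogenies}

Two endogenies are \emph{equivalent}, written $\gamma\sim\delta$, if $(\gamma-\delta)[A]$ is finite. This is the case, for instance, if $\gamma[a]$ meets $\delta[a]$ for every $a$.

\begin{lemma}[Ring Lemma]
The endogenies of $A$ modulo equivalence form a unital ring.
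\end{lemma}
\begin{proof}
For functions $A\to A$, write $f\approx g$ if $f-g$ takes finitely many values. Consider the functions $f$ such that $f(a+b)-f(a)-f(b)$ takes finitely many values. They are closed under sum, difference and composition. They satisfy $f(g+h)\approx fg+fh$, and $fg\approx fg'$ whenever $g\approx g'$. The other ring laws hold for arbitrary functions, so modulo $\approx$ we obtain a ring. Now represent an endogeny $\gamma$ by any function $f$ with $f(a)\in\gamma[a]$ for all $a$. This respects the operations and turns $\sim$ into $\approx$.
\end{proof}

\subsection{Sharp commutation and invariance}

\begin{definition}
Endogenies $\gamma$ and $\delta$ \emph{commute sharply} if $(\gamma\delta-\delta\gamma)[A]\le\kat\gamma+\kat\delta$. A subgroup $X\le A$ is \emph{weakly $\gamma$-invariant} if $\gamma[X]\le X+\kat\gamma$, and \emph{fully $\gamma$-invariant} if $\gamma[X]\le X$. For prerings these conditions are required elementwise. The \emph{bi-katakernel} $\Kat(\Gamma,\Delta)$ is the sum of the katakernels of all elements of $\Gamma\cup\Delta$.
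\end{definition}

Any sum of weakly $\gamma$-invariant subgroups is weakly $\gamma$-invariant.

\begin{lemma}[Invariance Lemma]\label{l:invariance}
Let $\gamma$ and $\delta$ commute sharply. If $X$ is weakly $\gamma$-invariant, then $\delta[X]$ is too. In particular, $\kat\delta=\delta[0]$ is weakly $\gamma$-invariant.
\end{lemma}
\begin{proof}
Evaluating $\gamma\delta-\delta\gamma$ at $0$ gives $\delta[\kat\gamma]\le\kat\gamma+\kat\delta$. As $\kat\delta\le\delta[X]$, we get
\[\gamma\delta[X]\le\delta\gamma[X]+\kat\gamma+\kat\delta\le\delta[X]+\delta[\kat\gamma]+\kat\gamma=\delta[X]+\kat\gamma.\qedhere\]
\end{proof}

\subsection{Definability and dimensionality}

We work in a monster model of a \emph{finite-dimensional} theory. Thus each non-empty interpretable set $X$ has an automorphism-invariant dimension $\dim X\in\mathbb N$, such that:
\begin{itemize}
\item $\dim X=0$ exactly when $X$ is finite;
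\item $\dim(X\cup Y)=\max(\dim X,\dim Y)$;
\item $\dim X=\dim Y+d$ whenever there is a definable map $X\to Y$ all of whose fibres have dimension $d$.
\end{itemize}
Hence dimension is preserved by definable bijections and is additive on products. From now on $A$ is definable. If $\gamma$ is a definable endogeny and $B\le A$ a definable subgroup, then the morphism $B\to\gamma[B]/\kat\gamma$ gives
\begin{equation}\label{e:dim}
\dim B=\dim\gamma[B]+\dim(B\cap\ker\gamma).
\end{equation}

A set of definable endogenies is \emph{invariant} if it is preserved by all automorphisms of the monster fixing some small set of parameters. It is \emph{unbounded} if it is not small; as usual, the power set of a small set is small. It is \emph{essentially} infinite, or \emph{essentially} unbounded, if its image modulo $\sim$ is infinite, or unbounded.

We let $E$ be the ring of definable endogenies of $A$ modulo equivalence. An endogeny and its class in $E$ are often denoted by the same letter. Sharply commuting endogenies commute in $E$.

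\subsection{Connectedness and minimality}

A definable group is \emph{connected} if it has no proper definable subgroup of finite index; all its proper definable subgroups then have smaller dimension. A definable group $G$ is \emph{virtually connected} if it has a connected definable subgroup $G^\circ$ of finite index. From now on $A$ is virtually connected.

\begin{lemma}[Connectedness Lemma]\label{l:connected}
Let $\gamma$ be a definable endogeny of $A$.
\begin{enumerate}
\item If $B\le A$ is definable and virtually connected, then so is $\gamma[B]$. If $B$ is connected, then $\gamma[B]=\gamma[B]^\circ+\kat\gamma$.
\item If $A$ is connected, then $\gamma$ is equivalent to an endogeny which is connected as a subgroup of $A\times A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ be a definable abelian group and $T$ a finite subgroup with $G/T$ connected. Every definable $H\le G$ of finite index satisfies $H+T=G$, so has index at most $|T|$. Hence $G^\circ$ exists and $G=G^\circ+T$. For~(1), take $G=\gamma[B^\circ]$, which has finite index in $\gamma[B]$, and $T=\kat\gamma$. For~(2), take $G=\gamma$ and $T=0\times\kat\gamma$.
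\end{proof}

Let $x\in E$ be the class of $\gamma$, and let $B\le A$ be definable and virtually connected. We put
\[xB=\gamma[B]^\circ.\]
Changing the representative, or replacing $B$ by $B^\circ$, changes $\gamma[B]$ into a commensurable group and so does not affect $xB$. It follows that
\[(xy)B=x(yB),\qquad x(B+B')=xB+xB',\qquad (x\pm y)B\le xB+yB,\]
and that $x=0$ if and only if $xA=0$. By \eqref{e:dim}, if $xB'=0$ for some non-trivial connected definable $B'\le B$, then $\dim xB<\dim B$. By Lemma~\ref{l:connected}, a connected $B$ is weakly $\gamma$-invariant if and only if $xB\le B$.

\begin{definition}
The group $A$ is \emph{$(\Gamma,\Delta)$-minimal} if $0$ and $A^\circ$ are its only connected definable subgroups which are weakly invariant under both $\Gamma$ and $\Delta$.
\end{definition}

\begin{remark}
This is the hypothesis used in \cite{DW} for Theorem~B. For Theorem~A they exclude all infinite, virtually connected, weakly invariant definable subgroups of infinite index, which implies our condition.
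\end{remark}

\section{Proof of Theorem~A}\label{S:A}

In this section $A$, $\Gamma$ and $\Delta$ are as in Theorem~A. Sizes play no part in Section~\ref{s:centraliser}, whose results therefore also hold with $\Gamma$ and $\Delta$ exchanged.

\subsection{The centraliser}\label{s:centraliser}

Let $C$ be the centraliser of $\Gamma$ in $E$. It is a unital ring containing the image of $\Delta$. For $c\in C$ the group $cA$ is weakly $\Gamma$-invariant, because $\gamma(cA)=c(\gamma A)\le cA$ for $\gamma\in\Gamma$.

\begin{fact}[Wedderburn--Artin; {\cite[\S\S2--3]{Lam}}]\label{f:WA}
If every right ideal of a unital ring is generated by an idempotent, then so is every left ideal. If the ring is also simple, it is a matrix ring over a skew field.
\end{fact}

\begin{proposition}[Schur's Lemma]\label{p:schur}
Let $J\ne0$ be either a right ideal of $C$ with $\Delta J\subseteq J$, or a left ideal of $C$ with $J\Delta\subseteq J$. Then $J=C$. Moreover, $C$ is a matrix ring over a skew field.
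\end{proposition}
\begin{proof}\leavevmode
\begin{enumerate}
\item \emph{If $0\neq x\in C$, then $xCx\ne0$.}

Let $B=\sum_{c\in C}cxA$. The summands are connected, so $B$ equals any finite subsum of maximal dimension, and is definable and connected. It is non-trivial, and weakly invariant under $\Gamma$ and under $C$, hence under $\Delta$. By minimality $B=A^\circ$. Thus $0\ne xB=\sum_c xcxA$.

\item \emph{Every right ideal $I\ne0$ of $C$ contains a non-zero idempotent.}

Choose $0\ne x\in I$ with $L=xA$ of least dimension. Take $c\in C$ with $xcx\ne0$, and put $y=xc\in I$. Then $0\ne xcxA=yL\le yA\le L$. Since $xcx\in I$, the choice of $x$ gives $yL=yA=L$. In particular $y$ kills no non-trivial connected definable subgroup of $L$, so for $z\in E$:
\begin{equation}\label{e:cancel}
\text{if }zA\le L\text{ and }y^2z=0,\text{ then }z=0.
\end{equation}

Let $\beta$ represent $y$. The groups $\beta^n[A]$, for $n\ge1$, decrease and all contain $L$ with finite index, so they stabilise at some $M$. Replacing $y$ and $\beta$ by a power, we may assume $\beta[A]=\beta[M]=M$. Consider the definable group
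\[\{(a,m)\in A\times M:\beta[a]\cap\beta^2[m]\ne\emptyset\}.\]
It projects onto $A$, because $\beta^2[M]=\beta[A]$. Its katakernel is $M\cap\ker\beta^2$, which is finite by \eqref{e:dim}. So it is an endogeny, and its class $u\in E$ satisfies $uA\le L$ and $y^2u=y$.

For $\gamma\in\Gamma$ we have $(u\gamma-\gamma u)A\le L$ and $y^2(u\gamma-\gamma u)=y\gamma-\gamma y=0$. Hence $u\in C$ by \eqref{e:cancel}, and $e=yu$ lies in $I$. From $ye=y$ we get $e\ne0$ and $y(e^2-e)=0$. As $(e^2-e)A\le L$, another use of \eqref{e:cancel} gives $e^2=e$.

\item \emph{Every right ideal $I$ of $C$ is generated by an idempotent.}

Choose $e\in I$ with $(1-e)A$ of least dimension. Suppose that the right ideal $(1-e)I\subseteq I$ is non-zero, and take an idempotent $f\neq0$ in it. Then $1-f$ kills the non-trivial subgroup $fA$ of $(1-e)A$, so
\[\dim(1-f)(1-e)A<\dim(1-e)A.\]
But $(1-f)(1-e)=1-(e+f-fe)$ with $e+f-fe\in I$, contrary to the choice of $e$. Hence $(1-e)I=0$, which means that $e^2=e$ and $I=eC$.

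\item \emph{Conclusion.}

By (3) and Fact~\ref{f:WA}, $J$ is $eC$ or $Ce$ for an idempotent $e\ne0$. In the first case $\delta e=e\delta e$ for all $\delta\in\Delta$. So $eA$ is weakly invariant under $\Delta$ as well as $\Gamma$, whence $eA=A^\circ$ and $(1-e)A=(1-e)eA=0$. In the second case $e\delta=e\delta e$, that is, $\delta(1-e)=(1-e)\delta(1-e)$. So $(1-e)A$ is weakly invariant under $\Delta$ and $\Gamma$. It is not $A^\circ$, since $e$ kills it, so it is $0$. In both cases $e=1$ and $J=C$.

This applies to every non-zero two-sided ideal. Hence $C$ is simple, and Fact~\ref{f:WA} finishes the proof.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}[Kernel Lemma]\label{l:kernel}
Let $\delta\in\Delta$ with $\delta\not\sim0$. Every weakly $\Delta$-invariant subgroup $X\le\ker\delta$, definable or not, is finite.
\end{lemma}
\begin{proof}
Let $J$ be the set of $c\in C$ such that $c[X]$ is finite; this does not depend on the representative of $c$. It is a left ideal containing $\delta$. Moreover $J\Delta\subseteq J$, because $c\delta'[X]\le c[X]+c[\kat\delta']$ for $\delta'\in\Delta$. By Proposition~\ref{p:schur}, $1\in J$.
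\end{proof}

\subsection{Finite invariant subgroups}

Let $F_\Gamma$ be the sum of all finite weakly $\Gamma$-invariant subgroups of $A$, and define $F_\Delta$ likewise. By Lemma~\ref{l:invariance}, $\kat\delta\le F_\Gamma$ for $\delta\in\Delta$, and $\kat\gamma\le F_\Delta$ for $\gamma\in\Gamma$.

\begin{proposition}\label{p:finite}
The group $F=F_\Gamma+F_\Delta$ is finite.
\end{proposition}
\begin{proof}
If $X$ is weakly $\Delta$-invariant and $\delta\in\Delta$, then $\delta[a]$ meets $X$ for each $a\in X$. So for $\delta,\delta'\in\Delta$:
\begin{equation}\label{e:trace}
\text{if }\delta\cap X^2=\delta'\cap X^2,\text{ then }X\le\ker(\delta-\delta').
\end{equation}

Fix pairwise inequivalent $\delta_0,\delta_1,\ldots$ in $\Delta$. For $i\ne j$, let $X_{ij}$ be the sum of all weakly $\Delta$-invariant subgroups of $\ker(\delta_i-\delta_j)$. It is finite by Lemma~\ref{l:kernel}. If $X$ is finite and weakly $\Delta$-invariant, then two of the sets $\delta_i\cap X^2$ coincide, so $X$ lies in some $X_{ij}$ by \eqref{e:trace}. Therefore $F_\Delta$ is countable. By symmetry so is $F_\Gamma$, and hence $F$.

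Say $\Delta$ is essentially unbounded. Every $\delta\in\Delta$ maps $F_\Gamma$ into itself by Lemma~\ref{l:invariance}, and $F_\Delta$ into $F_\Delta+\kat\delta$. So $F$ is weakly $\Delta$-invariant. As $F^2$ has at most $2^{\aleph_0}$ subsets, there are inequivalent $\delta,\delta'\in\Delta$ with $\delta\cap F^2=\delta'\cap F^2$. By \eqref{e:trace} and Lemma~\ref{l:kernel}, $F$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The group $\Kat(\Gamma,\Delta)$ is contained in $F$, so it is finite. For $\gamma,\gamma'\in\Gamma$ and $\delta\in\Delta$ we have $\gamma[\kat\gamma']=\kat(\gamma\gamma')$ and $\gamma[\kat\delta]\le\kat\gamma+\kat\delta$. Hence it is fully $\Gamma$-invariant, and symmetrically fully $\Delta$-invariant. Since it contains every katakernel, $\Gamma$ and $\Delta$ induce endomorphisms of the quotient, and these commute by sharp commutation.
\end{proof}

\begin{remark}
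Model-theoretic invariance of $\Gamma$ and $\Delta$ was not used. It is enough that one of them has infinitely many classes modulo $\sim$ and the other has more than $2^{\aleph_0}$.
\end{remark}

\section{Linearisation (proof of Theorem~B)}\label{S:B}

Now let $A$, $\Gamma$ and $\Delta$ be as in Theorem~B, with $\Delta$ unbounded. As $A$ is connected, equivalent definable endomorphisms are equal, so the ring of definable endomorphisms is a subring of $E$. The hypotheses of Theorem~A are therefore satisfied, and we keep the notation of Section~\ref{S:A}.

\subsection{From endogenies to endomorphisms}

\begin{proposition}\label{p:endo}
The ring $C$ consists of the definable endomorphisms of $A$ which commute with $\Gamma$.
\end{proposition}
\begin{proof}
We must show that each $c\in C$ is represented by an endomorphism. By Lemma~\ref{l:connected} it has a representative $c^\circ$ which is a connected subgroup of $A\times A$. For $\gamma\in\Gamma$, the connected group $\{(\gamma a,\gamma b):(a,b)\in c^\circ\}$ lies in $c^\circ+(0\times T)$, where $T=(\gamma c^\circ-c^\circ\gamma)[A]$ is finite. So it lies in $c^\circ$. Consequently $c^\circ$ maps $\Gamma$-invariant subgroups to $\Gamma$-invariant subgroups. By Proposition~\ref{p:finite}, $F_\Gamma$ is the largest finite $\Gamma$-invariant subgroup, whence
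\[\kat c^\circ\le c^\circ[F_\Gamma]\le F_\Gamma.\]

It remains to see that $F_\Gamma=0$. Let $J$ be the additive group of those endomorphisms in $C$ which vanish on $F_\Gamma$. If $f\in J$ and $c\in C$, then $fc^\circ[F_\Gamma]=0$, so $fc^\circ$ is again an endomorphism vanishing on $F_\Gamma$. Thus $J$ is a right ideal of $C$, and clearly $\Delta J\subseteq J$. The infinite ring $\Delta$ preserves the finite group $F_\Gamma$, so two of its elements agree there, and $J\ne0$. By Proposition~\ref{p:schur} the identity lies in $J$.
\end{proof}

\subsection{Skew fields}

The next lemma is contained in \cite[Section~3]{Wag}. Its proof uses the following piece of algebra.

\begin{fact}[{\cite[Theorem~15.8]{Lam}}]\label{f:centre}
Let $D$ be a skew field with centre $Z$, and $K$ a maximal commutative subfield. If $K$ has finite degree over $Z$, or $D$ has finite degree over $K$, then $D$ has finite degree over $Z$.
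\end{fact}

\begin{lemma}[Skew Field Lemma]\label{l:skew}
Let $D$ be an unbounded invariant skew field of definable endomorphisms of $A$, containing the identity map. Then $D$ and its action on $A$ are definable, $A$ has finite linear dimension over $D$, and $D$ has finite degree over its centre.
\end{lemma}
\begin{proof}
There are only boundedly many formulas, and boundedly many types over a small set. So $D$ contains an infinite type-definable family $X$ of endomorphisms, which we identify with their canonical parameters.

Let $V$ be a $D$-subspace of $A$. Suppose that $a_1,\dots,a_n\in V$ are such that $(x_i)\mapsto\sum_i x_ia_i$ is injective on $X^n$. By compactness it is injective on $Y^n$ for some definable $Y\supseteq X$, so $n\le\dim A$. Take $n$ maximal. Adjoining any $v\in V$ to the $a_i$ destroys injectivity, so there are $x,x',x_i,x_i'\in X$ with
\begin{equation}\label{e:span}
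x\ne x'\qquad\text{and}\qquad(x-x')v=\sum_i(x_i-x_i')a_i.
\end{equation}
Conversely, any $v\in A$ satisfying \eqref{e:span} lies in $\sum_iDa_i\le V$. Thus every subspace $V$ is finitely generated and type-definable. If $W$ is a complementary subspace, then $A\setminus V=V+(W\setminus\{0\})$ is type-definable too. So $V$ is definable.

Fix $a\ne0$ in $A$, and identify $D$ with the definable group $V=Da$ by $d\mapsto da$. Write $a_i=d_ia$. For $v=da$, equation \eqref{e:span} says that $(x-x')d=\sum_i(x_i-x_i')d_i$. Hence a triple $(b,v,w)\in A^3$ has the form $(da,v,dv)$ exactly when, for some $x\ne x'$ and $x_i,x_i'$ in $X$,
\[(x-x')b=\sum_i(x_i-x_i')d_ia\qquad\text{and}\qquad(x-x')w=\sum_i(x_i-x_i')d_iv.\]
So the action $Da\times A\to A$ has a type-definable graph and a definable domain, and is therefore definable. Its restriction to $Da\times Da$ is the multiplication of $D$.

Finally, let $K$ be a maximal commutative subfield of $D$; it is its own centraliser. If $K$ is finite, Fact~\ref{f:centre} applies, so suppose it is infinite. For infinite definable skew subfields $H\le H'$, the degree of $H'$ over $H$ is at most $\dim H'/\dim H$. Hence, among the centralisers of finite subsets of $K$, one of least dimension is contained in all the others, and equals $K$. So $K$ is definable, $D$ has finite degree over $K$, and Fact~\ref{f:centre} applies again.
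\end{proof}

\subsection{The field}

\begin{proof}[Proof of Theorem~B]
By Proposition~\ref{p:endo}, $C$ is an invariant ring of definable endomorphisms. It is unbounded, since it contains $\Delta$. By Proposition~\ref{p:schur}, $C\cong M_n(D)$, where the skew field $D$ is the centraliser in $C$ of a system of matrix units. Then $D$ is unbounded, and it is invariant once we name parameters for the matrix units.

Let $\bK$ be the centre of $D$, which is also the centre of $C$. By Lemma~\ref{l:skew}, the field $\bK$ and its action are definable, and $A$ has finite linear dimension over $\bK$. It commutes with $\Gamma$ because it lies in $C$, and with $\Delta$ because it is central in $C$.
\end{proof}

\end{document}
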